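\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A_0(\partial\Omega)}

\begin{document}


\title[Critical domains of Dirichlet eigenvalues]
{A short proof of the El Soufi--Ilias theorem on critical domains of Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded regular domain in a real analytic Riemannian manifold. El Soufi and Ilias proved that if $\Omega$ is critical for the $k$-th Dirichlet eigenvalue at fixed volume, then the squared normal derivatives of finitely many associated eigenfunctions add up to $1$ on $\partial\Omega$. They proved the converse when $k$ is the first or the last index of that eigenvalue. We give a short proof, which rests on Green's formula and the min-max principle and needs no theory of analytic perturbations. The same argument gives a necessary and sufficient condition for every $k$.
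\end{abstract}

\maketitle

\section{Introduction}

A basic question of spectral geometry asks which domains of prescribed volume in a Riemannian manifold $M$ optimize the $k$-th Dirichlet eigenvalue $\lambda_k$. When $\lambda_k(\Omega)$ is simple, the first order condition comes from Hadamard's formula \cite{Ha}. If $\phi$ is a normalized eigenfunction and the boundary moves with normal velocity $v$, then $\lambda_k$ varies at the rate
\begin{equation}\label{q}
q_v(\phi)=-\int_{\partial\Omega}v\left(\frac{\partial\phi}{\partial\nu}\right)^2d\sigma .
\end{equation}
Thus $\Omega$ is stationary at fixed volume exactly when $|\partial\phi/\partial\nu|$ is constant.

A multiple eigenvalue has in general only one-sided derivatives. El Soufi and Ilias \cite{EI} call $\Omega$ critical if the product of these two derivatives is nonpositive along every analytic volume-preserving deformation. Their main theorem \cite[Theorem 3.3]{EI} says that, for $M$ real analytic, a critical domain carries eigenfunctions $\phi_1,\dots,\phi_m$ of $\lambda_k$ with
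\begin{equation}\label{sum}
\sum_{i=1}^m\left(\frac{\partial\phi_i}{\partial\nu}\right)^2=1\quad\text{on }\partial\Omega,
\end{equation}
and that the converse holds if $\lambda_k>\lambda_{k-1}$ or $\lambda_k<\lambda_{k+1}$.

Most of the work lies in the first variation. In \cite{EI}, the Rellich--Kato theory \cite{K} provides analytic branches of eigenvalues and eigenfunctions. These are differentiated using the formula for the variation of the Laplacian with the metric, and a series of integrations by parts leads to (\ref{q}). The volume constraint is restored by an auxiliary flow, and a separation argument going back to Nadirashvili \cite{N} concludes the proof. Cunha, Gomes and Marrocos \cite{CGM} also use analytic branches, for more general operators.

Other routes to the first variation are known. Fall and Weth \cite{FW} treat the first nonzero Neumann eigenvalue through its variational characterization. Suzuki and Tsuchiya \cite{ST} obtain the one-sided derivatives of all the eigenvalues of Lipschitz Euclidean domains. Both papers expand the pulled-back Dirichlet form and pass to the limit along sequences of eigenfunctions. Petrides and Tewodrose \cite{PT} and Vinokurov \cite{V} derive conditions analogous to (\ref{sum}), for metrics and weights, from Clarke's subdifferential calculus.

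We keep the general plan of \cite{EI}, a variation formula followed by convexity, but need none of this machinery. In Section 2, one orthogonal projection and one use of Green's formula give both the existence and the values of the one-sided derivatives. No eigenfunction of a deformed domain is differentiated, no subsequence is extracted, and the variation of the metric is never computed. In Section 3, we write down deformations which preserve the volume exactly. We then obtain (\ref{sum}) by choosing the normalized sum of squares of least variance: if it is not constant, it is itself, up to its mean, a normal velocity which contradicts criticality.

The result, Theorem \ref{main}, contains the theorem of \cite{EI}. It also settles the case $\lambda_{k-1}=\lambda_k=\lambda_{k+1}$, for which we know no earlier characterization. We recover as well the theorem on local extrema \cite[Theorem 3.1]{EI}. The applications of \cite{EI} to the heat trace are not discussed.

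The variation formula of Section 2 is known, and the individual devices are classical. Writing the derivative of a pulled-back operator as a commutator is a tool of Henry \cite{He}. Comparing eigenspaces by projection is standard in spectral approximation \cite{O}; see \cite{Ko} for Hadamard type asymptotics on rough domains. The coordinate used in Lemma \ref{deform} is the one-dimensional case of the normalization of volume forms \cite{M}. Lemma \ref{alt} is a form of \cite[Lemma 3.4]{EI}, proved here by the usual nearest point argument for Gordan's alternative.

\section{A Hadamard type formula for multiple eigenvalues}

Let $(M,g)$ be a connected Riemannian manifold, with Laplacian $\Delta=-\operatorname{div}\nabla$. Let $\Omega\subset M$ be a bounded regular domain, that is, $\overline\Omega$ is a compact submanifold with smooth nonempty boundary. We denote by $\nu$ the outer unit normal, and by $\lambda_1\le\lambda_2\le\cdots$ the Dirichlet eigenvalues, with the convention $\lambda_0=-\infty$. The eigenfunctions are smooth on $\overline\Omega$.

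A \emph{deformation} $\Omega_\e=f_\e(\Omega)$ is given by embeddings $f_\e:\overline\Omega\to M$, smooth in $(\e,x)$, with $f_0=\mathrm{Id}$. Its \emph{normal velocity} is the function $v=g(V,\nu)$ on $\partial\Omega$, where $V=\frac{d}{d\e}f_\e|_{\e=0}$. We write $\lambda_{i,\e}$ for the Dirichlet eigenvalues of $\Omega_\e$.

From now on we fix $k$ and put $\lambda=\lambda_k$. Let $E$ be the corresponding eigenspace, with the norm $\|\cdot\|$ of $L^2(\Omega)$. Define $a$, $j$ and $p=\dim E$ by
$$\lambda_a<\lambda_{a+1}=\cdots=\lambda_{a+p}<\lambda_{a+p+1},\qquad k=a+j,\quad 1\le j\le p.$$
Let $\mu_1(v)\le\cdots\le\mu_p(v)$ be the eigenvalues of the quadratic form $q_v$ defined on $E$ by (\ref{q}).

\begin{proposition}\label{had}
For every deformation with normal velocity $v$, the one-sided derivatives of $\lambda_{k,\e}$ at $0$ exist, and
$$\frac{d}{d\e}\lambda_{k,\e}\Big|_{\e=0^+}=\mu_j(v),\qquad
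\frac{d}{d\e}\lambda_{k,\e}\Big|_{\e=0^-}=\mu_{p+1-j}(v).$$
\end{proposition}

\begin{proof}
Let $\Delta_\e$, $(\cdot,\cdot)_\e$ and $\|\cdot\|_\e$ be the Laplacian, the $L^2$ product and the $L^2$ norm of the metric $f_\e^*g$ on $\overline\Omega$. The Dirichlet eigenvalues of $\Delta_\e$ are the $\lambda_{i,\e}$. The coefficients of $\Delta_\e$ are smooth in $(\e,x)$, and we put $\Delta'=\frac{d}{d\e}\Delta_\e|_{\e=0}$.

Let $\phi\in E$ with $\|\phi\|=1$, and extend it smoothly to $M$. Differentiating the identity $\Delta_\e(\phi\circ f_\e)=(\Delta\phi)\circ f_\e$ at $\e=0$ gives $\Delta'\phi=\lambda V\phi-\Delta(V\phi)$ in $\Omega$. On $\partial\Omega$ we have $\phi=0$, hence $V\phi=v\,\partial\phi/\partial\nu$. By Green's formula,
\begin{equation}\label{green}
(\Delta'\phi,\phi)_0=(V\phi,\Delta\phi)_0-(\Delta(V\phi),\phi)_0=q_v(\phi).
\end{equation}

Since $f_\e^*g\to g$ uniformly, the min-max principle gives $\lambda_{i,\e}\to\lambda_i$ for each $i$. So there is $\delta>0$ such that, for small $\e$, we have $|\lambda_{i,\e}-\lambda|\ge\delta$ whenever $i\le a$ or $i>a+p$. Let $E_\e$ be the span of the eigenfunctions of $\Delta_\e$ with indices $a+1,\dots,a+p$, and let $u$ be the $(\cdot,\cdot)_\e$-orthogonal projection of $\phi$ onto $E_\e$. The function $\phi$ is smooth and vanishes on $\partial\Omega$, so it lies in the domain of $\Delta_\e$. Expanding it in eigenfunctions of $\Delta_\e$, we get
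$$\delta\,\|\phi-u\|_\e\le\|(\Delta_\e-\lambda)\phi\|_\e,\qquad\text{where}\quad
(\Delta_\e-\lambda)\phi=\e\Delta'\phi+O(\e^2).$$
Here and below the errors are uniform in $\phi$, because $E$ has finite dimension. Thus $\|\phi-u\|_\e=O(\e)$. In particular the projection $E\to E_\e$ is injective, hence an isomorphism. As the projection commutes with $\Delta_\e$, (\ref{green}) yields
$$\frac{((\Delta_\e-\lambda)u,u)_\e}{(u,u)_\e}
=\frac{((\Delta_\e-\lambda)\phi,u)_\e}{(u,u)_\e}=\e\,q_v(\phi)+O(\e^2).$$
Take the min-max of both sides over subspaces of dimension $j$. On the left we obtain $\lambda_{k,\e}-\lambda$. On the right we obtain, up to $O(\e^2)$, the $j$-th eigenvalue of $\e q_v$. This is $\e\mu_j(v)$ for $\e>0$ and $\e\mu_{p+1-j}(v)$ for $\e<0$.
\end{proof}

\section{Critical domains}

We now suppose that $(M,g)$ is real analytic.

\subsection{Definitions and two lemmas}

A deformation is \emph{volume-preserving} if $\operatorname{vol}(\Omega_\e)$ is constant, and \emph{analytic} if $f_\e$ depends analytically on $\e$. As in \cite[Lemma 3.3]{EI}, only smoothness is required in the space variable.

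\begin{definition}[\cite{EI}]
We call $\Omega$ critical for $\lambda_k$ if every analytic volume-preserving deformation satisfies
$$\frac{d}{d\e}\lambda_{k,\e}\Big|_{\e=0^+}\cdot\ \frac{d}{d\e}\lambda_{k,\e}\Big|_{\e=0^-}\le0 .$$
We call it a local minimizer (resp.\ maximizer) if $\lambda_{k,\e}$ has a local minimum (resp.\ maximum) at $\e=0$ along every such deformation.
\end{definition}

Let $\A$ be the space of smooth functions on $\partial\Omega$ with integral zero.

\begin{lemma}\label{deform}
The normal velocities of the analytic volume-preserving deformations are exactly the elements of $\A$.
\end{lemma}

\begin{proof}
One inclusion follows from $\frac{d}{d\e}\operatorname{vol}(\Omega_\e)|_{\e=0}=\int_{\partial\Omega}v\,d\sigma$.

For the other, parametrize a neighborhood of $\partial\Omega$ by $(x,t)\mapsto\exp_x(t\nu(x))$. The volume element is $J(x,t)\,dt\,d\sigma$ with $J(x,0)=1$. Replace $t$ by the coordinate $s=\int_0^tJ(x,\tau)\,d\tau$. On a collar $|s|<\eta$, the volume element is now $ds\,d\sigma$, the domain $\Omega$ is $\{s<0\}$, and $\partial_s=\nu$ at $s=0$. Given $v\in\A$, choose $\chi\in C_c^\infty(-\eta,\eta)$ with $\chi(0)=1$, and set
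$$f_\e(x,s)=\big(x,\ s+\e\chi(s)v(x)\big)$$
in the collar and $f_\e=\mathrm{Id}$ elsewhere. For small $\e$ this is a deformation with normal velocity $v$. In the collar $\Omega_\e=\{s<\e v(x)\}$, so
$$\operatorname{vol}(\Omega_\e)-\operatorname{vol}(\Omega)=\e\int_{\partial\Omega}v\,d\sigma=0.$$
Since $g$ is analytic, $\exp_x(t\nu(x))$, $J$ and $s$ are analytic in $t$, with $x$ as a smooth parameter. Hence the point with coordinates $(x,s)$ is analytic in $s$, and $f_\e$ is analytic in $\e$.
\end{proof}

The next lemma is the standard uniqueness property for Cauchy data. We use the fact that distribution solutions of a homogeneous linear elliptic equation with analytic coefficients are analytic \cite[Theorem 7.5.1]{Ho}.

\begin{lemma}\label{unique}
If $\phi\in E$ and $\partial\phi/\partial\nu=0$ on all of $\partial\Omega$, then $\phi=0$.
\end{lemma}

\begin{proof}
By Green's formula, the extension of $\phi$ by zero solves $\Delta\phi=\lambda\phi$ on $M$ in the sense of distributions. It is therefore analytic, and it vanishes on the nonempty open set $M\setminus\overline\Omega$.
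\end{proof}

\subsection{Extremal and critical domains for the $k$-th eigenvalue}

We first recover \cite[Theorem 3.1]{EI}, which is not needed for the main theorem.

\begin{theorem}\label{extrema}
Suppose that $\lambda_k>\lambda_{k-1}$ and $\Omega$ is a local minimizer, or that $\lambda_k<\lambda_{k+1}$ and $\Omega$ is a local maximizer. Then $\lambda_k$ is simple, and it has an eigenfunction with $|\partial\phi/\partial\nu|=1$ on $\partial\Omega$.
\end{theorem}

\begin{proof}
We have $j=1$ in the first case and $j=p$ in the second. In both, Proposition \ref{had} and Lemma \ref{deform} give $\mu_p(v)\le0\le\mu_1(v)$, that is $q_v=0$, for all $v\in\A$. So $(\partial\phi/\partial\nu)^2$ is constant on $\partial\Omega$ for each $\phi\in E$. Fix $x_0\in\partial\Omega$. By Lemma \ref{unique}, the linear form $\phi\mapsto\frac{\partial\phi}{\partial\nu}(x_0)$ is injective on $E$. Both assertions follow.
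\end{proof}

For critical domains we use the following alternative.

\begin{lemma}\label{alt}
For each nonzero subspace $W\subset E$, exactly one of the following holds:
\begin{itemize}
\item[(i)] $q_v$ is negative definite on $W$ for some $v\in\A$;
\item[(ii)] $W$ contains a finite family satisfying \textup{(\ref{sum})}.
\end{itemize}
\end{lemma}

\begin{proof}
If (ii) holds, then $\sum_iq_v(\phi_i)=-\int_{\partial\Omega}v\,d\sigma=0$ for all $v\in\A$, which excludes (i).

Let $K$ be the convex hull of $\{(\partial\phi/\partial\nu)^2:\phi\in W,\ \|\phi\|=1\}$. It is compact, being the convex hull of a compact set in a space of finite dimension. Choose $F\in K$ minimizing $\int_{\partial\Omega}(F-\overline F)^2d\sigma$, where $\overline F$ is the mean value of $F$, and put $v=F-\overline F\in\A$. Differentiating along the segment from $F$ to any $G\in K$, we find $\int_{\partial\Omega}v(G-F)\,d\sigma\ge0$. Hence
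$$q_v(\phi)\le-\int_{\partial\Omega}vF\,d\sigma=-\int_{\partial\Omega}v^2d\sigma
\qquad\text{for all }\phi\in W\text{ with }\|\phi\|=1 .$$
If $v\ne0$, this gives (i). If $v=0$, then the convex combination $F=\sum_it_i(\partial\psi_i/\partial\nu)^2$ is a constant, which is positive by Lemma \ref{unique}. The functions $\phi_i=\sqrt{t_i/F}\,\psi_i$ then give (ii).
\end{proof}

We come to the main result. Assertions (1) and (2) are \cite[Theorem 3.3]{EI}.

\begin{theorem}\label{main}
Let $d=\max(j,\,p+1-j)$. The domain $\Omega$ is critical for $\lambda_k$ if and only if every $d$-dimensional subspace of $E$ contains a finite family satisfying \textup{(\ref{sum})}. In particular:
\begin{enumerate}
\item If $\Omega$ is critical for $\lambda_k$, there are $\phi_1,\dots,\phi_m\in E$ with $\sum_i(\partial\phi_i/\partial\nu)^2=1$ on $\partial\Omega$.
\item Suppose that $\lambda_k>\lambda_{k-1}$ or $\lambda_k<\lambda_{k+1}$. If $\sum_i(\partial\phi_i/\partial\nu)^2$ is constant on $\partial\Omega$ for some $\phi_1,\dots,\phi_m\in E$, not all zero, then $\Omega$ is critical for $\lambda_k$.
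\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{had} and Lemma \ref{deform}, $\Omega$ fails to be critical exactly when, for some $v\in\A$, the numbers $\mu_j(v)$ and $\mu_{p+1-j}(v)$ are both negative or both positive. Replacing $v$ by $-v$ exchanges these two cases. So $\Omega$ fails to be critical exactly when $\mu_d(v)<0$ for some $v\in\A$, that is, when some such $q_v$ is negative definite on some $d$-dimensional subspace of $E$. Lemma \ref{alt} now gives the equivalence, and with it assertion (1).

In assertion (2) we have $j\in\{1,p\}$, so $d=p$ and the only subspace to consider is $E$. The constant is positive by Lemma \ref{unique}, and we may rescale it to $1$.
\end{proof}

\begin{remark}
Proposition \ref{had} holds for all smooth deformations, so allowing them in the definition does not change the class of critical domains. With that definition, both theorems hold for smooth metrics. The only change is in Lemma \ref{unique}, where one uses Aronszajn's theorem \cite{A}: a solution of $\Delta u=\lambda u$ on a connected Riemannian manifold which vanishes on a nonempty open set is zero.
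\end{remark}

\subsection{Failure of the converse inside a cluster}

The gap hypothesis in Theorem \ref{main}(2) cannot be dropped. For the unit ball of $\mathbb R^3$ we have $\lambda_1<\lambda_2=\lambda_3=\lambda_4<\lambda_5$. The normal derivatives of the eigenfunctions of the triple eigenvalue are the restrictions of the linear functions to the sphere. Since $x_1^2+x_2^2+x_3^2=1$, condition (\ref{sum}) can be met, and the ball is critical for $\lambda_2$ and $\lambda_4$. For $\lambda_3$, however, $d=2$. The subspace corresponding to $x_1$ and $x_2$ contains no family satisfying (\ref{sum}), because all its normal derivatives vanish at $(0,0,1)$. Hence the ball is not critical for $\lambda_3$.

\begin{thebibliography}{99}

\bibitem{A} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957), 235--249.

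\bibitem{CGM} C. L. Cunha, J. N. V. Gomes and M. A. M. Marrocos, \emph{Hadamard-type variation formulae for the eigenvalues of a class of second-order elliptic operators and its applications}, arXiv:2306.06504.

\bibitem{EI} A. El Soufi and S. Ilias, \emph{Domain deformations and eigenvalues of the Dirichlet Laplacian in a Riemannian manifold}, Illinois J. Math. \textbf{51} (2007), 645--666. Statements are numbered as in arXiv:0705.1263.

\bibitem{FW} M. M. Fall and T. Weth, \emph{Critical domains for the first nonzero Neumann eigenvalue in Riemannian manifolds}, arXiv:1803.07592.

\bibitem{Ha} J. Hadamard, \emph{M\'emoire sur le probl\`eme d'analyse relatif \`a l'\'equilibre des plaques \'elastiques encastr\'ees}, M\'emoires des Savants \'Etrangers \textbf{33} (1908).

\bibitem{He} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, London Math. Soc. Lecture Note Ser. 318, Cambridge University Press, 2005.

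\bibitem{Ho} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ko} V. Kozlov, \emph{Domain dependence of eigenvalues of elliptic type operators}, arXiv:1203.2093.

\bibitem{M} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{N} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

\bibitem{O} J. E. Osborn, \emph{Spectral approximation for compact operators}, Math. Comp. \textbf{29} (1975), 712--725.

\bibitem{PT} R. Petrides and D. Tewodrose, \emph{Critical metrics of eigenvalue functionals via Clarke subdifferential}, arXiv:2403.07841.

\bibitem{ST} T. Suzuki and T. Tsuchiya, \emph{Hadamard variation of eigenvalues with respect to general domain perturbations}, arXiv:2309.00273.

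\bibitem{V} D. Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

\end{thebibliography}

\end{document}
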